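\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\cV{\mathcal{V}}
\def\Res{\operatorname{Res}}
\def\Hom{\operatorname{Hom}}
\def\Aut{\operatorname{Aut}}

\begin{document}

\title{Typical Real Ranks of Matrices of Binary Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the typical real ranks of matrices whose entries are binary forms of degree $d$. For symmetric $m\times m$ matrices, with $m\geq 2$ and $k=\lfloor d/2\rfloor+1$, we show that every integer from $mk$ to $(m-1)k+d+1$ is a typical rank and that the only other possible one is $(m-1)k+d+2$. For $m\times p$ matrices with $m,p\geq2$ we show that the largest typical rank lies between $\frac{mp(d+1)-1}{m+p-1}$ and $\frac{mp(d+2)}{m+p-1}$, and we find it exactly in infinitely many cases. In geometric terms, these are the typical ranks of $\PP^1\times\PP^{m-1}$ embedded in bidegree $(d,2)$ and of $\PP^1\times\PP^{m-1}\times\PP^{p-1}$ embedded in tridegree $(d,1,1)$.
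\end{abstract}
\maketitle

\section{Introduction}

Let $f$ be an $m\times p$ matrix whose entries are binary forms of degree $d$. The \textit{rank} of $f$ is the least $r$ for which $f=\sum_{s=1}^r\ell_s^d\,X_s$, where the $\ell_s$ are linear forms and the $X_s$ are constant matrices of rank one. In the \textit{symmetric} version of the problem both $f$ and the $X_s$ are symmetric matrices. These are the partially symmetric tensor ranks of tridegree $(d,1,1)$ and of bidegree $(d,2)$, and for $1\times1$ matrices both reduce to the Waring rank.

Over $\CC$ almost all $f$ have the same rank. In the symmetric case this generic rank is $mk$, where $k=\lfloor d/2\rfloor+1$. In the rectangular case a parameter count bounds it below by $\frac{mp(d+1)}{m+p}$, and by a general theorem of Blomenhofer and Casarotti \cite{BC} the difference stays bounded as $d$ grows.

Over $\RR$ the summands are required to be real, and several ranks may occur on sets with nonempty Euclidean interior. They are called \textit{typical}. The smallest typical rank is the complex generic rank \cite{BT}, and the typical ranks are consecutive integers \cite{BBO}. What remains, in any given format, is to find the largest one. The general upper bound, due to Blekherman and Teitler \cite{BT}, is twice the generic rank.

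For a single binary form, Comon and Ottaviani \cite{CO} conjectured and Blekherman \cite{Bl} proved that the typical ranks are $k,\dots,d$. For matrices less has been known. The case $d=1$ of pencils was treated by ten Berge and Kiers \cite{tBK}; see \cite{tBSR} for symmetric slices. Ventura \cite{Ve} studied the symmetric case for even $d$ and found a component of the boundary between the smallest typical rank and the higher ones. Ranestad, Seigal and Wang \cite{RSW} treated the range where $p$ is large compared with $m$ and $d$, in which there are at most two typical ranks. To our knowledge, even the leading term of the largest typical rank as $d\to\infty$ was unknown for every size with $m,p\geq2$.

We determine the largest typical rank up to an error that does not depend on $d$. For symmetric matrices it is $(m-1)k+d+1$ or $(m-1)k+d+2$ (Theorem \ref{THM sym}). There are thus $\lceil d/2\rceil+1$ or $\lceil d/2\rceil+2$ typical ranks, whatever the size $m\geq2$. For rectangular matrices it lies between $\frac{mp(d+1)-1}{m+p-1}$ and $\frac{mp(d+2)}{m+p-1}$ (Theorem \ref{THM rect}). In other words, on some open set the requirement of reality costs each summand one of its $m+p$ parameters. The lower bound is the exact answer in infinitely many cases, for instance for square matrices of any size $m\geq3$ when $2m-1$ divides $d+3$. We do not obtain the exact value in all cases: one value is left undecided for symmetric matrices with $d\geq3$, and fewer than $\min(m,p)$ values for rectangular ones.

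The upper bounds come from perturbing a large multiple of a real decomposition of zero. This device goes back at least to Sch\"onhage \cite{Sch}, and decompositions of zero are also used in the work of Buczy\'nski and Micha{\l}ek on maximal rank \cite{BM}. Our rectangular construction is an analogue of the dependent compensators of pole placement theory \cite{RW}, and the Quot scheme that we use for the matching lower bound is familiar from the same theory \cite{RRW}. Both lower bounds use the fact that a nonzero limit of real-rooted forms cannot have a nonreal root, as in Blekherman's criterion for a binary form to be typical \cite{Bl}. In the symmetric case we count positive and negative summands separately, following Reznick \cite{Re} and \cite[Section 4]{BBO}.

\section{Proofs}

Throughout, $d\geq1$ and $m,p\geq2$, and $i$ denotes $\sqrt{-1}$. We write $f=\sum_{j=0}^d\binom dj M_jx^{d-j}y^j$ and call the matrices $M_0,\dots,M_d$ the \textit{moments} of $f$. The equation $f=\sum_s(x+t_sy)^dX_s$ then reads
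\begin{equation}\label{EQ dec}
M_j=\sum_{s=1}^r t_s^{\,j}X_s,\qquad 0\leq j\leq d.
\end{equation}
We call the $t_s$ the \textit{nodes}. Let $\Sigma_r$ be the set of all $f$ of the form \eqref{EQ dec} with distinct real nodes and real matrices $X_s$ of rank one, symmetric in the symmetric case. We use the following general result, specialized to our two settings.

\begin{theorem}[{\cite[Theorem 2]{BT}, \cite[Theorem 1.1]{BBO}}]\label{THM interval}
The typical ranks are all the integers from the complex generic rank to the largest typical rank.
\end{theorem}

\begin{lemma}\label{LEMMA dense}
The largest typical rank is at most $r$ if and only if $\Sigma_r$ is dense.
\end{lemma}
\begin{proof}
Perturbing the summands shows that $\Sigma_r$ is dense in the set of matrices of rank at most $r$. If this set is dense, no higher rank occurs throughout an open set. If it is not, the complement of its closure is covered by finitely many semialgebraic sets, on each of which the rank is constant and greater than $r$. One of them has nonempty interior.
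\end{proof}

We begin with symmetric matrices. Put $k=\lfloor d/2\rfloor+1$. For column vectors of polynomials $h=\sum_a h_at^a$ and $h'=\sum_b h'_bt^b$ with $\deg h+\deg h'\leq d$, define
$$\langle h,h'\rangle_f=\sum_{a,b}h_a^TM_{a+b}h'_b.$$
If \eqref{EQ dec} holds with $X_s=c_sv_sv_s^T$, then
\begin{equation}\label{EQ pairing}
\langle h,h'\rangle_f=\sum_s c_s\,\bigl(v_s^Th(t_s)\bigr)\bigl(v_s^Th'(t_s)\bigr).
\end{equation}
Let $\cP\subset\RR[t]^m$ be the space of vectors of degree less than $k$. It has dimension $mk$, and $\langle\ ,\ \rangle_f$ is a symmetric bilinear form on it because $2k-2\leq d$. The next lemma is the standard block version of Sylvester's decomposition.

\begin{lemma}\label{LEMMA sylvester}
For every size $m\geq1$ there is a dense set of real symmetric $f$ such that
$$M_j=\sum_{w\in W}c_w\,w^ju_wu_w^T,\qquad 0\leq j\leq d,$$
where $W\subset\CC$ is a conjugation-invariant set of $mk$ points, $c_{\bar w}=\overline{c_w}\neq0$ and $u_{\bar w}=\overline{u_w}\in\CC^m$. The smallest typical rank is $mk$.
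\end{lemma}
\begin{proof}
Suppose first that $d=2k-1$. If $\langle\ ,\ \rangle_f$ is nondegenerate on $\cP$, define a self-adjoint operator $T$ on $\cP$ by $\langle h,Th'\rangle_f=\langle h,th'\rangle_f$. Then $Th=th$ whenever $\deg h\leq k-2$. It follows that $z^TM_jz'=\langle z,T^jz'\rangle_f$ for constant vectors $z,z'$ and $j\leq 2k-1$. Suppose also that $T$ has simple spectrum $W$. Its eigenvectors $e_w$ form an orthogonal basis of $\cP\otimes\CC$, and we may take $e_{\bar w}=\overline{e_w}$. Expanding in this basis gives the formula, with $c_w=1/\langle e_w,e_w\rangle_f$ and $z^Tu_w=\langle z,e_w\rangle_f$.

The two assumptions define a Zariski open set. It contains the diagonal matrices whose diagonal entries are sums of $k$ powers $(x+wy)^d$, with all $mk$ nodes real and distinct. So it is dense. Near such a matrix the spectrum remains real, and the rank is at most $mk$. For $d=2k-2$ both conclusions follow by forgetting the last moment, which is an open surjective map. Finally, each summand of a decomposition contributes a form of rank at most one on $\cP$, so the rank is at least $mk$ on a dense open set.
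\end{proof}

We now show that all the nonreal nodes can be removed at once, and that one more row and column can be handled at no further cost.

\begin{lemma}\label{LEMMA sym upper}
In the symmetric case $\Sigma_r$ is dense for $r=(m-1)k+d+2$. If $d\leq2$, it is dense for $r=(m-1)k+d+1$.
\end{lemma}
\begin{proof}
Write
$$M_j=\begin{pmatrix}a_j&b_j^T\\ b_j&C_j\end{pmatrix}$$
with $C_j$ of size $m-1$. By Lemma \ref{LEMMA sylvester} we may assume that $C_j=\sum_{w\in W}c_ww^ju_wu_w^T$ with $|W|=q=(m-1)k$. Let $B=\prod_{w\in W}(t-w)\in\RR[t]$. Choose a monic polynomial $P$ of degree $r=q+d+2$ with distinct real roots $t_1,\dots,t_r\notin W$ such that
$$c_wB'(w)P(w)<0\qquad\text{for all real }w\in W.$$
To do so, go through the real points of $W$ from right to left, put a root immediately to the right of $w$ whenever the sign at $w$ has to be changed, and put the unused roots far to the left.

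Choose square roots $\sigma_w$ of $-c_wB'(w)P(w)$ with $\sigma_{\bar w}=\overline{\sigma_w}$. For real $w$ this is possible by the sign condition. Interpolation gives $U\in\RR[t]^{m-1}$ of degree less than $q$ with $U(w)=\sigma_wu_w$. For $j\leq d$ the rational matrix
$$\frac{t^j}{BP}\begin{pmatrix}B^2&BU^T\\ BU&UU^T\end{pmatrix}$$
is $O(t^{-2})$ at infinity, so its residues add up to zero. Its residue at $w\in W$ has lower right block $-c_ww^ju_wu_w^T$, and the other blocks vanish. With $\gamma_s=B(t_s)/P'(t_s)\neq0$ and $z_s=U(t_s)/B(t_s)$ we obtain
\begin{equation}\label{EQ residues}
\sum_s\gamma_st_s^{\,j}=0,\qquad\sum_s\gamma_st_s^{\,j}z_s=0,\qquad\sum_s\gamma_st_s^{\,j}z_sz_s^T=C_j.
\end{equation}
Since $r\geq d+1$, there are $\alpha_s\in\RR$ and $\beta_s\in\RR^{m-1}$ with $a_j=\sum_st_s^{\,j}\alpha_s$ and $b_j=\sum_st_s^{\,j}\beta_s$ for all $j\leq d$. For small $\epsilon>0$ put
$$X_s=\frac{y_sy_s^T}{\epsilon^{-2}\gamma_s+\alpha_s},\qquad y_s=\begin{pmatrix}\epsilon^{-2}\gamma_s+\alpha_s\\ \epsilon^{-1}\gamma_sz_s+\beta_s\end{pmatrix}.$$
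By \eqref{EQ residues}, the first column of $\sum_st_s^{\,j}X_s$ equals that of $M_j$. Its lower right block is
$$\sum_st_s^{\,j}\,\frac{(\gamma_sz_s+\epsilon\beta_s)(\gamma_sz_s+\epsilon\beta_s)^T}{\gamma_s+\epsilon^2\alpha_s},$$
which tends to $C_j$ as $\epsilon\to0$. Hence $f$ lies in the closure of $\Sigma_r$.

For $d=1$, apply Lemma \ref{LEMMA sylvester} to $f$ itself and construct $B,P,U$ as above, now with $\deg B=m$ and $\deg P=m+1$. Then $t^jUU^T/(BP)=O(t^{-2})$ for $j=0,1$, and taking residues gives a real decomposition of $f$ with at most $m+1$ terms. For $d=2$ we can therefore match $M_0$ and $M_1$ with $m+1$ terms, for a dense set of $f$. What remains is $y^2$ times a symmetric matrix, which needs at most $m$ more terms. The total is $2m+1=(m-1)k+d+1$.
\end{proof}

\begin{lemma}\label{LEMMA sym lower}
In the symmetric case $\Sigma_r$ is not dense for $r\leq(m-1)k+d$.
\end{lemma}
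\begin{proof}
Let $v=(1,i,0,\dots,0)^T$, and let $\varphi$ be the real matrix of forms with moments $2\operatorname{Re}(i^jvv^T)$. Writing $\hat h=v^Th(i)$, we have $\langle h,h'\rangle_\varphi=2\operatorname{Re}(\hat h\hat h')$ for real $h,h'$. The diagonal matrices in the proof of Lemma \ref{LEMMA sylvester} give positive definite forms on $\cP$. So there are $\delta>0$ and a nonempty bounded open set $\Omega$ such that $\langle h,h\rangle_{f_0}\geq\delta\|h\|^2$ for all $f_0\in\Omega$ and $h\in\cP$, where $\|h\|$ is the Euclidean norm of the coefficients. Choose $C$ such that $|\langle h,h'\rangle_{f_0}|\leq C$ whenever $f_0\in\Omega$ and $\|h\|,\|h'\|\leq2^d$. Fix $\lambda$ with $2\lambda>\max(C,C^2/\delta)$.

Let $f=f_0+\lambda\varphi$ with $f_0\in\Omega$, and suppose that $f\in\Sigma_r$. Write $X_s=c_sv_sv_s^T$, and let $r_+$ and $r_-$ be the numbers of positive and negative $c_s$. Put
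$$g=\prod_{c_s<0}\frac{t-t_s}{\sqrt{1+t_s^2}}.$$
As the nodes are real, $|g(i)|=1$. Consequently, as $z$ runs over the real unit vectors, $\widehat{gz}$ takes every value of modulus one. Also $\|gz\|\leq2^{r_-}$. We make three observations.

First, $r_+\geq mk-1$. Indeed, $\langle\ ,\ \rangle_f$ is positive definite on the hyperplane $\operatorname{Im}\hat h=0$ of $\cP$, and the claim follows from \eqref{EQ pairing}.

Second, $r_-\geq k$. Otherwise $h=gz$ lies in $\cP$, and we may choose $z$ so that $\hat h=i$. Then $\langle h,h\rangle_f\leq C-2\lambda<0$. But $h$ vanishes at the nodes of all negative terms, so $\langle h,h\rangle_f\geq0$ by \eqref{EQ pairing}.

Third, if $r_+=mk-1$ then $r_-\geq d-k+2$. Suppose instead that $r_-\leq d-k+1$. There is $h\in\cP$ of norm one with $v_s^Th(t_s)=0$ for all positive terms. For $h'=gz$ we have $\deg h+\deg h'\leq d$, and every term of \eqref{EQ pairing} vanishes. Choosing $z$ so that $\hat h\hat h'=|\hat h|$ gives
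$$0=\langle h,h'\rangle_f\geq2\lambda|\hat h|-C.$$
Therefore $\langle h,h\rangle_f\geq\delta-2\lambda|\hat h|^2\geq\delta-C^2/(2\lambda)>0$. This contradicts \eqref{EQ pairing}, because only negative terms contribute to $\langle h,h\rangle_f$.

If $r_+=mk-1$, the third observation gives $r\geq(m-1)k+d+1$. If $r_+\geq mk$, the second gives $r\geq(m+1)k\geq(m-1)k+d+1$. Thus the open set $\Omega+\lambda\varphi$ does not meet $\Sigma_r$ when $r\leq(m-1)k+d$.
\end{proof}

Theorem \ref{THM interval} and Lemmas \ref{LEMMA dense}--\ref{LEMMA sym lower} together prove our first result.

\begin{theorem}\label{THM sym}
Let $m\geq2$, $d\geq1$ and $k=\lfloor d/2\rfloor+1$. For real symmetric $m\times m$ matrices of binary forms of degree $d$, every integer $r$ with
$$mk\leq r\leq(m-1)k+d+1$$
is a typical rank. There are no others, except possibly $(m-1)k+d+2$ when $d\geq3$.
\end{theorem}

We turn to $m\times p$ matrices. Put $n=d+1$ and $L=m+p-1$, and define integers $\ell,\rho,e$ by
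\begin{equation}\label{EQ e}
(p-1)n-1=L\ell+\rho,\qquad0\leq\rho<L,\qquad e=(m-1)\ell+\min(\rho,m-1).
\end{equation}
The first step is to decompose $p-1$ of the columns along a single real rational curve.

\begin{lemma}\label{LEMMA curve}
For a dense set of real $m\times(p-1)$ matrices $f'$, with moments $M'_j$, there exist a column $w\in\RR[t]^m$ of degree at most $e$ and linear functionals $\lambda_1,\dots,\lambda_{p-1}$ on $\RR[t]_{\leq d+e}$ such that
\begin{equation}\label{EQ curve}
(M'_j)_{ab}=\lambda_b(t^jw_a)\qquad\text{for all }a,b\text{ and }0\leq j\leq d.
\end{equation}
\end{lemma}
\begin{proof}
Let $(\kappa,\sigma)=(\ell,\rho)$ if $\rho\leq m-1$, and $(\kappa,\sigma)=(\ell+1,0)$ otherwise. Then $\kappa\leq n$, $e=(m-1)\kappa+\sigma$ and $L\kappa+\sigma\geq(p-1)n-1$. The last inequality is equivalent to
\begin{equation}\label{EQ room}
(p-1)(n-\kappa)\leq e+\kappa+1.
\end{equation}
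Choose $\kappa_1,\dots,\kappa_{m-1}\in\{\kappa,\kappa+1\}$ with sum $e$. For $c\geq0$ consider the catalecticant map
$$C_c(f'):\ g=\sum_{l=0}^cg_lt^l\ \longmapsto\ \Bigl(\sum_lg_lM'_{l+j}\Bigr)_{0\leq j\leq d-c}$$
on rows $g\in\RR[t]^m$ of degree at most $c$. If $C_\kappa(f')$ is surjective, so is $C_{\kappa+1}(f')$. Call a tuple of rows $g^{(a)}\in\ker C_{\kappa_a}(f')$, $1\leq a\leq m-1$, \textit{good} if its maximal minors, regarded as binary forms of degree $e$, have no common zero in $\PP^1(\CC)$.

Here is one $f'$ which has a good tuple and for which $C_\kappa(f')$ is surjective. Let $w_a=t^{\kappa_1+\dots+\kappa_{a-1}}$ for $1\leq a\leq m$, let $\lambda_b$ extract the coefficient of $t^{b(n-\kappa)-1}$, and define $f'$ by \eqref{EQ curve}. Then $C_c(f')$ sends $g$ to the list of numbers $\lambda_b(t^jgw)$. As $g$ runs over the rows of degree at most $\kappa$, the product $gw$ runs over all polynomials of degree at most $e+\kappa$. The map $C_\kappa(f')$ lists the lowest $(p-1)(n-\kappa)$ coefficients of $gw$, so it is surjective by \eqref{EQ room}. Let $g^{(a)}$ have $t^{\kappa_a}$ in position $a$, $-1$ in position $a+1$ and zeros elsewhere. Then $g^{(a)}w=0$, and the maximal minors are $\pm w_1,\dots,\pm w_m$. They include $\pm1$ and $\pm t^e$, so the tuple is good.

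Now let $f'$ vary in the Zariski open set where $C_\kappa(f')$ is surjective, and project each of these $g^{(a)}$ orthogonally onto $\ker C_{\kappa_a}(f')$. The resulting real tuple is a rational function of $f'$, and being good is a Zariski open condition. So a good real tuple exists for a dense set of $f'$.

Given a good tuple, let $w$ be its column of signed maximal minors. We have an exact sequence of vector bundles on $\PP^1$,
$$0\longrightarrow\bigoplus_a\cO(-\kappa_a)\longrightarrow\cO^m\stackrel{w}{\longrightarrow}\cO(e)\longrightarrow0.$$
Hence the rows $g$ of degree at most $d$ with $gw=0$ are spanned by the $t^jg^{(a)}$ with $j\leq d-\kappa_a$. The $b$-th entry of $\sum_lg_lM'_l$ is a linear functional of $g$ which vanishes on these rows. It can therefore be written as $\lambda_b(gw)$, and this is \eqref{EQ curve}.
\end{proof}

\begin{lemma}\label{LEMMA rect upper}
For $m\times p$ matrices, $\Sigma_r$ is dense for $r=d+e+2$.
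\end{lemma}
\begin{proof}
Write $M_j=(M'_j,b_j)$, where $b_j$ is the last column. We may assume that \eqref{EQ curve} holds. Take any distinct real $t_1,\dots,t_r$. Each $\lambda_b$ is a linear combination of the evaluations at these nodes. Thus there are $z_s\in\RR^{p-1}$ and $\beta_s\in\RR^m$ with
$$M'_j=\sum_st_s^{\,j}\,w(t_s)z_s^T,\qquad b_j=\sum_st_s^{\,j}\beta_s,\qquad 0\leq j\leq d.$$
Let $\gamma_s=\prod_{s'\neq s}(t_s-t_{s'})^{-1}$. Since $t^jw$ has degree at most $r-2$, we have $\sum_s\gamma_st_s^{\,j}w(t_s)=0$. Therefore
$$\sum_st_s^{\,j}\,\bigl(w(t_s)+\epsilon\gamma_s^{-1}\beta_s\bigr)\bigl(z_s^T,\ \epsilon^{-1}\gamma_s\bigr)=\bigl(M'_j+O(\epsilon),\ b_j\bigr),$$
and $f$ lies in the closure of $\Sigma_r$.
\end{proof}

For the lower bound there are no signs to count, and we use apolarity instead. We work with sheaves on $\PP^1(\CC)$, with affine coordinate $t$. Sections of $\cO^m$ are rows $D$ and sections of $\cO^p$ are columns $h$. We identify $D\otimes h$ with the $m\times p$ matrix $(D_ah_b)$ and write $X\cdot Y=\sum_{a,b}X_{ab}Y_{ab}$, so that $X\cdot(D\otimes h)=DXh$. If $\cD\subset\cO^m$ and $\cH\subset\cO^p$ are coherent subsheaves, then a global section of $(\cD\otimes\cH)(d[\infty])$ is a matrix polynomial $\Theta=\sum_{j=0}^d\Theta_jt^j$. We say that $(\cD,\cH)$ is \textit{apolar} to $f$ if $\sum_jM_j\cdot\Theta_j=0$ for every such $\Theta$.

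Let $u\in\CC^m$ and $v\in\CC^p$ both be of the form $(1,i,0,\dots,0)^T$, and define subsheaves
$$\cA=\{D\in\cO^m: D(i)u=D(-i)\bar u=0\},\qquad\cB=\{h\in\cO^p: v^Th(i)=\bar v^Th(-i)=0\}.$$
Both have degree $-2$, and their spaces of global sections have dimensions $m-2$ and $p-2$. Hence $\cA\cong\cO(-1)^2\oplus\cO^{m-2}$ and $\cB\cong\cO(-1)^2\oplus\cO^{p-2}$.

\begin{lemma}\label{LEMMA apolar}
Suppose that $\Sigma_r$ is dense. Then for every real $f$ there are an integer $1\leq q\leq\min(m,p)$, a subsheaf $\cD\subset\cA$ of rank $m-q$ and degree $-a$, and a subsheaf $\cH\subset\cB$ of rank $p-q$ and degree $-b$, such that $(\cD,\cH)$ is apolar to $f$ and
\begin{equation}\label{EQ degrees}
a+b\leq r+2-q(d+2).
\end{equation}
\end{lemma}
\begin{proof}
Write $F_f=\sum_{j=0}^dM_jt^{-j-1}$, and let $\varphi$ have moments $2\operatorname{Re}(i^juv^T)$. By density there is a sequence $f_\nu\to f$, $\nu=1,2,\dots$, with $f_\nu+\nu\varphi\in\Sigma_r$. Take a decomposition \eqref{EQ dec} of $f_\nu+\nu\varphi$ with $X_s=u_sv_s^T$; its nodes and vectors depend on $\nu$. Expanding at infinity, we find
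$$G_\nu:=\sum_{s=1}^r\frac{u_sv_s^T}{t-t_s}-\nu\,\frac{uv^T}{t-i}-\nu\,\frac{\bar u\bar v^T}{t+i}=F_{f_\nu}+O(t^{-d-2}).$$
Let $\cV=\cO^m\oplus\cO([i]+[-i])^p$. Its sections are pairs of rows $(D,N)$, where $N$ may have simple poles at $\pm i$. The subsheaf
$$\cE_\nu=\{(D,DG_\nu): D\in\cO^m,\ D(t_s)u_s=0\text{ for all }s\}\subset\cV$$
has rank $m$ and degree $-r$.

By Grothendieck's theorem (see \cite{Ni}), the subsheaves of $\cV$ of rank $m$ and degree $-r$ are parametrized by a projective Quot scheme. For $c$ large, all of them become globally generated after twisting by $\cO(c)$, and taking global sections embeds the Quot scheme in a Grassmannian of subspaces of $H^0(\cV(c))$. Passing to a subsequence, we may assume that $\cE_\nu$ converges to a subsheaf $\cE\subset\cV$ of rank $m$ and degree $-r$. The local sections of $\cE_\nu$ satisfy
$$\Res_iN\in\CC v^T,\qquad(D(i)u)\,v^T+\nu^{-1}\Res_iN=0,\qquad N-DF_{f_\nu}=O(t^{-d-2})\text{ at }\infty,$$
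together with the corresponding conditions at $-i$. These are linear conditions on jets at three fixed points, and their coefficients converge. So the local sections of $\cE$ satisfy
\begin{equation}\label{EQ limit}
D\in\cA,\qquad\Res_iN\in\CC v^T,\qquad\Res_{-i}N\in\CC\bar v^T,\qquad N-DF_f=O(t^{-d-2})\text{ at }\infty.
\end{equation}

We claim that the projection $\pi:\cE\to\cO^m$ is not injective. The inclusion $\cO(-r)\cong\bigwedge^m\cE\to\bigwedge^m\cV$ defines a point of the projective space of $H^0((\bigwedge^m\cV)(r))$. This point depends continuously on $\cE$, because the universal subsheaf is a vector bundle. Its component along $\bigwedge^m\cO^m$ is $\det\pi$, a binary form of degree $r$. For $\cE_\nu$ the roots of this form are the real numbers $t_s$. Thus for $\cE$ the form is either zero or has all its roots in $\PP^1(\RR)$. It vanishes at $i$, since $\pi(\cE)\subset\cA$. So it is zero, as claimed.

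Let $\cK=\{N:(0,N)\in\cE\}$ and let $q$ be its rank, so that $1\leq q\leq\min(m,p)$. Put
$$\cD=\pi(\cE)\subset\cA,\qquad\cH=\{h\in\cB: Nh=0\text{ for all }N\in\cK\}.$$
These sheaves have ranks $m-q$ and $p-q$. Call their degrees $-a$ and $-b$; then $\deg\cK=a-r$. For local sections $(D,N)$ of $\cE$ and $h$ of $\cB$, the function $Nh$ is regular, by the residue conditions in \eqref{EQ limit}. If $D=0$, it vanishes to order at least $d+2$ at infinity. We therefore get an injection $\cB/\cH\to\cK^\vee(-d-2)$ between sheaves of rank $q$. Comparing degrees gives $b-2\leq r-a-q(d+2)$, which is \eqref{EQ degrees}.

Finally, the map $\cE\otimes\cH\to\cO$ given by $(D,N)\otimes h\mapsto Nh$ vanishes on $\cK\otimes\cH$, so it induces a map $\mu:\cD\otimes\cH\to\cO$. Let $\Theta$ be a global section of $(\cD\otimes\cH)(d[\infty])$. Then $\mu(\Theta)$ is a polynomial, and the last condition in \eqref{EQ limit} gives $\mu(\Theta)-F_f\cdot\Theta=O(t^{-2})$ at infinity. So the coefficient of $t^{-1}$ in $F_f\cdot\Theta$ vanishes. This coefficient is $\sum_jM_j\cdot\Theta_j$.
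\end{proof}

\begin{lemma}\label{LEMMA rect lower}
For $m\times p$ matrices, if $\Sigma_r$ is dense then $Lr\geq mpn-1$.
\end{lemma}
\begin{proof}
The sheaves $\cD$ and $\cH$ of Lemma \ref{LEMMA apolar} are direct sums of line bundles of nonpositive degree. By \eqref{EQ degrees} only finitely many isomorphism types occur. Fix one, and consider the variety of triples consisting of an injection $\cD\to\cA$, an injection $\cH\to\cB$ and a complex $f$ to which the images are apolar.

All summands of $\cD^\vee\otimes\cA$ have degree at least $-1$, so $\dim\Hom(\cD,\cA)=ma+(m-2)(m-q)$. By Riemann--Roch, $\dim\Aut\cD\geq(m-q)^2$. The same formulas hold for $\cH$, with $p$ and $b$ in place of $m$ and $a$. For fixed injections, the number of independent linear conditions on $f$ is
$$h^0\bigl((\cD\otimes\cH)(d)\bigr)\geq(m-q)(p-q)n-(p-q)a-(m-q)b.$$
The group $\Aut\cD\times\Aut\cH$ acts freely on the triples without changing $f$. Hence the $f$ that occur form a constructible set of codimension at least
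$$(m-q)(p-q)n-(m+p-q)(a+b)-(q-2)(m+p-2q).$$
By Lemma \ref{LEMMA apolar} these finitely many sets contain all real $f$, so one of them is Zariski dense. For that one the displayed number is at most zero. Substituting $a+b\leq r+2-q(n+1)$ and simplifying, we obtain
$$(m+p-q)\,r\geq mpn+q(q-2).$$
Since $q\geq1$, the left side is at most $Lr$ and the right side is at least $mpn-1$.
\end{proof}

\begin{theorem}\label{THM rect}
Let $m,p\geq2$ and $d\geq1$. The typical ranks of real $m\times p$ matrices of binary forms of degree $d$ are all the integers from the complex generic rank to an integer $R$ with
$$\frac{mp(d+1)-1}{m+p-1}\leq R\leq\frac{mp(d+2)}{m+p-1}.$$
If $m\geq3$ and $(p-1)(d+1)\equiv1\pmod{m+p-1}$, then
$$R=\left\lceil\frac{mp(d+1)-1}{m+p-1}\right\rceil.$$
This holds in particular when $m=p\geq3$ and $2m-1$ divides $d+3$.
\end{theorem}
\begin{proof}
The typical ranks form an interval by Theorem \ref{THM interval}, and the lower bound follows from Lemmas \ref{LEMMA dense} and \ref{LEMMA rect lower}. By Lemma \ref{LEMMA rect upper} we have $R\leq n+1+e$. From \eqref{EQ e},
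$$L(n+1+e)=mpn+p+\begin{cases}p\rho&\text{if }\rho\leq m-1,\\ (m-1)(L-\rho)&\text{if }\rho\geq m-1.\end{cases}$$
In both cases the last term is at most $(m-1)p$, which gives $LR\leq mp(n+1)$.

The congruence says that $\rho=0$, and then $mpn-1\leq LR\leq mpn+p$. If $m\geq3$ then $p+1<L$, so only one integer $R$ satisfies these inequalities. Finally, if $m=p$ and $d+1\equiv-2\pmod{2m-1}$, then $(m-1)(d+1)\equiv2-2m\equiv1\pmod{2m-1}$.
\end{proof}

\end{document}
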